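# A short proof of the spectral stability of small solitary waves in the Soler model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boussaïd and Comech proved that small solitary waves of the nonlinear Dirac equation with a charge-subcritical or charge-critical Soler nonlinearity are spectrally stable, under a gap condition on a scalar Schrödinger operator. We give a short proof of this theorem, in every dimension and including the critical case. After rescaling, a dimension count excludes bounded unstable eigenvalues, and one weighted estimate excludes all the others.

## 1. The theorem

Let $n\ge1$, $m>0$ and $N=2^{[(n+1)/2]}$. The Soler model is

$$
i\partial_t\psi=(-i\alpha\cdot\nabla+m\beta)\psi-f(\psi^*\beta\psi)\beta\psi,\qquad \psi(t,x)\in\mathbb C^N,\quad x\in\mathbb R^n .
$$

The Dirac matrices have the block form

$$
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
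\alpha^j=\begin{pmatrix}0&\sigma_j^*\\ \sigma_j&0\end{pmatrix},\qquad
\sigma_j^*\sigma_k+\sigma_k^*\sigma_j=\sigma_j\sigma_k^*+\sigma_k\sigma_j^*=2\delta_{jk}.
$$

The function $f\in C(\mathbb R)\cap C^1(\mathbb R\setminus\{0\})$ is real and satisfies

$$
\big|f(\tau)-|\tau|^\kappa\big|+\big|\tau f'(\tau)-\kappa|\tau|^\kappa\big|\le C|\tau|^K\qquad(0<|\tau|\le1), \tag{1}
$$

where $0<\kappa<K$, and $\kappa<2/(n-2)$ if $n\ge3$.

Let $u$ be the positive, radial, exponentially decaying solution of $\frac1{2m}(1-\Delta)u=u^{2\kappa+1}$. Put

$$
W=u^{2\kappa},\qquad l_-=\frac{1-\Delta}{2m}-W,\qquad l_+=l_--2\kappa W .
$$

For $\omega<m$ close to $m$, let $\phi_\omega(x)e^{-i\omega t}$ be the solitary waves bifurcating from $u$. They were constructed in [4], and their properties are recalled in §2. A wave is *spectrally stable* if the linearization at it has no spectrum in the open right half-plane.

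**Theorem** (Boussaïd–Comech [6, Theorem 2.4]). *Suppose that $\kappa<2/n$, or that $\kappa=2/n$ and $K>4/n$. Assume also:*

**(G)** *The discrete spectrum of $l_-$ is $\{0\}$, and its threshold $1/(2m)$ is regular, that is, neither an eigenvalue nor a resonance (virtual level).*

*Then there is $\omega_*\in(0,m)$ such that $\phi_\omega e^{-i\omega t}$ is spectrally stable for all $\omega\in(\omega_*,m)$.*

### Previous work

The only proof I know is that of [6]; see also the monograph [7]. It has three parts.

1. By [3, Theorem 2.19], unstable eigenvalues can accumulate only at $0$ and $\pm2mi$ as $\omega\to m$.
2. Near $0$, it uses limits of eigenfunctions, Krein signatures and convergence of Riesz projections. In the critical case it also analyses a perturbed $4\times4$ Jordan block.
3. Near $\pm2mi$, it continues the free resolvent analytically through the continuous spectrum, derives a nonlinear eigenvalue problem, and counts characteristic roots by Keldysh's theory.

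Small waves with $\kappa>2/n$ are unstable (see [10] and [6, §1]). For $n=1$ and power nonlinearities, [2] gives eigenvalue bounds and excludes unstable eigenvalues on the coordinate axes for a range of frequencies.

### What is new

The contribution of this paper is the proof. Two observations replace all three parts above.

* **A dimension count works although the energy has infinite Morse index** (§4). The rescaled linearization is skew-adjoint up to a uniformly bounded term. On an invariant subspace of bounded dimension, its norm is therefore controlled by its eigenvalues. Where this norm is bounded, the Dirac energy is bounded below by a Schrödinger energy, up to a small error. The critical case needs no separate treatment.
* **Orthogonality removes the difficulty at $\pm2mi$** (§5). An unstable eigenfunction is orthogonal to the known eigenfunctions with eigenvalues $\pm2\omega i$. This removes the only pole of the resolvent of $l_-$, so a direct estimate suffices.

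Several ingredients are borrowed. The rescaling and the use of weighted resolvent bounds follow [3, 6]. The explicit solutions in Lemma 1 are known [3, 5, 9], and we verify them again. Counting dimensions of subspaces of nonpositive energy is classical for problems of finite Morse index [11, 14].

## 2. Results used without proof

We use the construction of the waves and classical facts about scalar Schrödinger operators. The proof in [6] relies on the same three sources of input. We quote no result on the spectrum of the linearized Dirac equation.

Write $\|\cdot\|$ for the $L^2$ norm and $\langle y\rangle=(1+|y|^2)^{1/2}$. The space $L^2_s$ has norm $\|\varphi\|_s=\|\langle y\rangle^s\varphi\|$. Put

$$\epsilon=\sqrt{m^2-\omega^2}.$$

Constants are independent of $\epsilon$.

**(A) The waves** [4, Theorems 2.1 and 2.2]. Fix a unit vector $\xi\in\mathbb C^{N/2}$. For small $\epsilon$,

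$$
\phi_\omega(x)=\epsilon^{1/\kappa}\Phi(\epsilon x),\qquad
\Phi=\begin{pmatrix}V\xi\\ i(w\cdot\sigma)\xi\end{pmatrix},\qquad
w(y)=\epsilon\,U(y)\frac{y}{|y|},
$$

where $V$ and $U$ are real radial functions depending on $\epsilon$. We have $\phi_\omega\in H^2$, and $\omega\mapsto\phi_\omega\in H^1$ is $C^1$. Moreover,

$$
\Phi^*\beta\Phi\ge\tfrac12|\Phi|^2,\qquad |V|+|U|\le Ce^{-|y|},\qquad V\to u\ \text{ uniformly as }\epsilon\to0 .
$$

If $\kappa<2/n$, or if $\kappa=2/n$ and $K>4/n$, the charge $Q(\omega)=\|\phi_\omega\|^2$ satisfies $Q'(\omega)<0$ for small $\epsilon$.

**(B) The ground state** ([16, 18]; see [8, Lemmas 2.1 and 2.2]). Both $l_\pm$ have essential spectrum $[1/(2m),\infty)$. The operator $l_-$ is nonnegative, and its kernel is spanned by $u$. The operator $l_+$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $\partial_1u,\dots,\partial_nu$.

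**(C) Limiting absorption.** Fix a sufficiently large $s>0$. By [1, Appendix A, Theorem A.1 and Remark 2], for $\zeta\notin[0,\infty)$ with $|\zeta|\ge1$,

$$
|\zeta|^{1/2}\|(-\Delta-\zeta)^{-1}\varphi\|_{-s}+\|\nabla(-\Delta-\zeta)^{-1}\varphi\|_{-s}\le C\|\varphi\|_s. \tag{2}
$$

Now let $h$ be $-\Delta$ plus a real, bounded, exponentially decaying potential. Then $(h-\zeta)^{-1}:L^2_s\to L^2_{-s}$ is uniformly bounded for nonreal $\zeta$ near any given point of $(0,\infty)$ [1, 15]. The same holds near $0$ if $0$ is a regular threshold. For this, see [17] for all dimensions, and also [12, 13] and [19, §7.4].

We apply these facts to

$$h=-\Delta-2mW=2m\,l_--1.$$

Let $P$ be the orthogonal projection onto $u^\perp$; it is bounded on $L^2_s$. Under (G), the spectrum of $h$ on $u^\perp$ is $[0,\infty)$, and $0$ is regular. Covering a closed disc by finitely many neighbourhoods gives, for every $M$,

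$$
\|(h-\zeta)^{-1}P\varphi\|_{-s}\le C_M\|\varphi\|_s\qquad(\zeta\notin\mathbb R,\ |\zeta|\le M). \tag{3}
$$

Scalar operators act on vector-valued functions componentwise.

## 3. The linearization

We work in the variable $y=\epsilon x$ and set

$$
D=-i\epsilon\,\alpha\cdot\nabla+m\beta,\qquad L_0=\epsilon^{-2}(D-\omega),\qquad
g(t)=\epsilon^{-2}f(\epsilon^{2/\kappa}t),\qquad \tau=\Phi^*\beta\Phi .
$$

Then $D^2=-\epsilon^2\Delta+m^2$, and the stationary equation is $L_0\Phi=g(\tau)\beta\Phi$. The linearized equation for $\psi=(\phi_\omega+\rho)e^{-i\omega t}$ is $\partial_t\rho=\epsilon^2A\rho$, where

$$
A=-iL,\qquad L=L_0-B,\qquad B\rho=g(\tau)\beta\rho+2g'(\tau)\operatorname{Re}(\Phi^*\beta\rho)\,\beta\Phi .
$$

The domain is $H^1$, and we set $B=0$ wherever $\Phi=0$.

The operators $A$, $L$ and $B$ are only real-linear. We write $\langle\rho,\rho'\rangle=\int\rho^*\rho'$ and regard $L^2(\mathbb R^n,\mathbb C^N)$ as a real Hilbert space with inner product $(\rho,\rho')=\operatorname{Re}\langle\rho,\rho'\rangle$. In this space $L$ and $B$ are symmetric, and $-iL_0$ is skew-adjoint. As in [6], the spectrum of $A$ means the spectrum of its complexification.

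**The limiting potential.** Write spinors as $\rho=\binom pa$ with $p,a\in\mathbb C^{N/2}$, and define

$$
B_0\binom pa=W\binom{p+2\kappa\operatorname{Re}(\xi^*p)\,\xi}{-a}.
$$

By (1),
$$|g(\tau)-\tau^\kappa|+|\tau g'(\tau)-\kappa\tau^\kappa|\le C\epsilon^{2K/\kappa-2}\tau^K.$$
Since $|\Phi|^2\le2\tau$, it follows that $|B(y)|\le Ce^{-2\kappa|y|}$. Also $\Phi\to\binom{u\xi}0$ uniformly and $u>0$, so $B\to B_0$ locally uniformly. Together these give

$$
\sup_y\,\langle y\rangle^{2s}|B(y)-B_0(y)|\to0\qquad(\epsilon\to0). \tag{4}
$$

**Reduction to eigenvalues.** The operator $B:H^1\to L^2$ is compact. By the Fredholm alternative, any spectral point $\lambda=\mu+i\nu$ of $A$ with $\mu\ne0$ is an eigenvalue. In real terms, there are $X,Y\in H^1(\mathbb R^n,\mathbb C^N)$, not both zero, such that

$$
AX=\mu X-\nu Y,\qquad AY=\nu X+\mu Y. \tag{5}
$$

**Explicit solutions.** For $\eta\in\mathbb C^{N/2}$ define the $H^1$ functions

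$$
\Phi_\eta=\binom{V\eta}{i(w\cdot\sigma)\eta},\qquad \chi_\eta=\binom{-i(w\cdot\sigma^*)\eta}{V\eta}.
$$

**Lemma 1.** *For small $\epsilon$ the following hold.*

(a) *There is a real subspace $Z\subset\ker L$ of dimension $n+N-1$ that contains $i\Phi$.*

(b) *There is $\Theta\in H^1$ with $L\Theta=\Phi$, and $(\Theta,\Phi)$ is a positive multiple of $Q'(\omega)$.*

(c) *For all $\rho\in H^1$ and all $\eta$, we have $\langle\chi_\eta,L\rho\rangle=-2\omega\epsilon^{-2}\langle\chi_\eta,\rho\rangle$.*

*Proof.* Let $\tilde m=m-\epsilon^2g(\tau)$ and $\tilde D=-i\epsilon\,\alpha\cdot\nabla+\tilde m\beta$. Put

$$
e_0=\epsilon\operatorname{div}w+(\tilde m-\omega)V,\qquad e=\epsilon\nabla V+(\tilde m+\omega)w .
$$

The matrix $(\partial_jw_k)$ is symmetric, so the relations for the $\sigma_j$ give

$$
(\tilde D-\omega)\Phi_\eta=\binom{e_0\eta}{-i(e\cdot\sigma)\eta},\qquad
(\tilde D+\omega)\chi_\eta=\binom{-i(e\cdot\sigma^*)\eta}{-e_0\eta}.
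$$

The first expression vanishes for $\eta=\xi$, by the stationary equation. Since $|(e\cdot\sigma)\xi|=|e|$, we get $e_0=0$ and $e=0$. Hence both expressions vanish for every $\eta$. We also have, pointwise,

$$
\Phi^*\beta\Phi_\eta=\tau\,\xi^*\eta,\qquad \chi_\eta^*\beta\Phi=0 .
$$

Now
$$L\rho=\epsilon^{-2}(\tilde D-\omega)\rho-2g'(\tau)\operatorname{Re}(\Phi^*\beta\rho)\beta\Phi .$$
This proves (c), and shows that $L\Phi_\eta=0$ whenever $\operatorname{Re}\xi^*\eta=0$. These $\Phi_\eta$ form a space of real dimension $N-1$, which contains $\Phi_{i\xi}=i\Phi$.

Differentiating the stationary equation for $\phi_\omega$ in $x_j$ and in $\omega$ gives

$$
L\partial_j\Phi=0,\qquad L\Theta=\Phi,\qquad\text{where }\ \Theta(y)=\epsilon^{2-1/\kappa}(\partial_\omega\phi_\omega)(y/\epsilon).
$$

To justify the chain rule, note that the waves take values in a bounded part of the cone $\psi^*\beta\psi\ge|\psi|^2/2$. Smooth cutoffs in $\psi^*\beta\psi/|\psi|^2$ and $|\psi|$ leave the nonlinearity unchanged there and, by (1), turn it into a $C^1$ map with bounded derivative.

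We have $(\Theta,\Phi)=\frac12\epsilon^{2+n-2/\kappa}Q'(\omega)$, which proves (b). Finally, the upper components $(\partial_jV)\xi$ of the $\partial_j\Phi$ are linearly independent and odd, while those of the $\Phi_\eta$ are even. So the $\partial_j\Phi$ add $n$ dimensions, which proves (a). ∎

## 4. Bounded eigenvalues

**Proposition 2.** *For every $R$ there is $\epsilon_R>0$ with the following property. If $\epsilon<\epsilon_R$ and $Q'(\omega)\le0$, then $A$ has no eigenvalue with $\operatorname{Re}\lambda\ne0$ and $|\lambda|\le R$.*

*Proof.* Suppose $\lambda$ is such an eigenvalue. Take $X,Y$ as in (5), and set

$$
S_0=Z\oplus\mathbb R\Theta,\qquad S_\lambda=\operatorname{span}_{\mathbb R}\{X,Y\}.
$$

Both spaces are $A$-invariant. On $S_0$ we have $A^2=0$, because $A\Theta=-i\Phi\in Z$. On $S_\lambda$ we have $(A-\mu)^2=-\nu^2$, so the eigenvalues there lie in $\{\lambda,\bar\lambda\}$. The sum $S=S_0\oplus S_\lambda$ is therefore direct, and

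$$
n+N+1\le\dim S\le n+N+2. \tag{6}
$$

Let $T=A|_S$.

*Step 1: the energy is nonpositive on $S$.* The symmetric form $q(\rho,\rho')=(\rho,L\rho')$ on $S$ is invariant under $e^{tT}$, because

$$
q(T\rho,\rho')+q(\rho,T\rho')=(-iL\rho,L\rho')+(L\rho,-iL\rho')=0 .
$$

As $\mu t\to-\infty$, the flow $e^{tT}$ decays exponentially on $S_\lambda$ and grows at most linearly on $S$. Hence $q(S_\lambda,S)=0$. Also $q(Z,S)=0$, and $q(\Theta,\Theta)=(\Theta,\Phi)\le0$ by Lemma 1(b). Thus

$$
(\rho,L\rho)\le0\qquad(\rho\in S). \tag{7}
$$

*Step 2: $L_0$ is bounded on $S$, uniformly in $\epsilon$.* Let $T^{\mathsf T}$ be the adjoint of $T$ in the Euclidean space $S$. Since $-iL_0$ is skew-adjoint, $(\rho,T\rho)=(\rho,iB\rho)$ for $\rho\in S$. So $\|T+T^{\mathsf T}\|\le2\|B\|_\infty$. Moreover, $T$ has at most two nonzero eigenvalues, each of modulus $|\lambda|$. Therefore

$$
\|T\|^2\le\operatorname{tr}(T^{\mathsf T}T)=\tfrac12\operatorname{tr}\big((T+T^{\mathsf T})^2\big)-\operatorname{tr}(T^2)\le2\|B\|_\infty^2\dim S+2R^2 .
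$$

Since $L_0\rho=iT\rho+B\rho$, it follows from (4) and (6) that

$$
\|L_0\rho\|\le C_R\|\rho\|\qquad(\rho\in S). \tag{8}
$$

*Step 3: comparison with a Schrödinger energy.* Substitute $D=\omega+\epsilon^2L_0$ into the identity $\|D\rho\|^2=\epsilon^2\|\nabla\rho\|^2+m^2\|\rho\|^2$. This gives

$$
2\omega(\rho,L_0\rho)=\|\nabla\rho\|^2+\|\rho\|^2-\epsilon^2\|L_0\rho\|^2 .
$$

Define
$$q_0(\rho)=\frac1{2m}\big(\|\nabla\rho\|^2+\|\rho\|^2\big)-(\rho,B_0\rho).$$
Using $0<\omega<m$, (7) and (8), we obtain

$$
q_0(\rho)\le\Big(\|B-B_0\|_\infty+\frac{C_R^2\epsilon^2}{2\omega}\Big)\|\rho\|^2\qquad(\rho\in S). \tag{9}
$$

Choose a real orthonormal basis of $\mathbb C^{N/2}\cong\mathbb R^N$ starting with $\xi$, and use it for both $p$ and $a$. In these coordinates, $q_0$ is the quadratic form of

$$
l_+\ \oplus\ l_-^{\oplus(N-1)}\ \oplus\ \Big(\frac{1-\Delta}{2m}+W\Big)^{\oplus N}.
$$

By (B), this operator has exactly $(n+1)+(N-1)=n+N$ nonpositive eigenvalues, counted with multiplicity. The rest of its spectrum lies in $[\delta,\infty)$ for some $\delta>0$, which does not depend on $\epsilon$.

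By (6), some nonzero $\rho\in S$ is orthogonal to these $n+N$ eigenfunctions. Then $q_0(\rho)\ge\delta\|\rho\|^2$. For small $\epsilon$, this contradicts (9) and (4). ∎

## 5. Large eigenvalues

**Proposition 3.** *Assume (G). There is $R$ such that, for all sufficiently small $\epsilon$, the operator $A$ has no eigenvalue with $\operatorname{Re}\lambda\ne0$ and $|\lambda|>R$.*

*Proof.* Otherwise there is a sequence $\epsilon\to0$ with eigenvalues $\lambda=\mu+i\nu$ such that $\mu\ne0$ and $|\lambda|\to\infty$. All limits below are along this sequence. Take $X,Y$ as in (5), normalized by $\|X\|_{-s}^2+\|Y\|_{-s}^2=1$. Using the ordinary multiplication by $i$ in $\mathbb C^N$, set

$$
\rho_\pm=X\pm iY,\qquad F_\pm=BX\pm iBY,\qquad z_\pm=i\mu\mp\nu .
$$

Then $\|\rho_+\|_{-s}^2+\|\rho_-\|_{-s}^2=2$. We get a contradiction by showing that $\|\rho_\pm\|_{-s}\to0$ for each sign. Fix a sign, drop it from the notation, and write $\rho=\binom pa$ and $F=\binom{F_1}{F_2}$.

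*The equation for $\rho$.* The number $z$ is nonreal, and $|z|\to\infty$. Since $L=iA$, (5) gives

$$
LX\pm iLY=z\rho,\qquad\text{that is,}\qquad (L_0-z)\rho=F. \tag{10}
$$

By (4) and the definition of $B_0$,

$$
\|F\|_s\le C,\qquad \|F_2+Wa\|_s\to0. \tag{11}
$$

Put $E=\omega+\epsilon^2z$ and $\zeta=(E^2-m^2)/\epsilon^2$. Since $E$ is nonreal, $\zeta\notin[0,\infty)$. From (10) and $D^2-E^2=\epsilon^2(-\Delta-\zeta)$ we get

$$
(D-E)\rho=\epsilon^2F,\qquad(-\Delta-\zeta)\rho=(D+E)F, \tag{12}
$$

where the second equation holds in $H^{-1}$.

*Orthogonality.* Pair the first equation in (10) with $\chi_\eta$. Lemma 1(c) gives $(z+2\omega\epsilon^{-2})\langle\chi_\eta,\rho\rangle=0$. Since $z$ is nonreal, $\langle\chi_\eta,\rho\rangle=0$ for all $\eta$. By (A), $\chi_\eta\to\binom0{u\eta}$ in $L^2_s$, while $\rho$ is bounded in $L^2_{-s}$. Hence

$$
\int u\,a\,dy\to0. \tag{13}
$$

Every subsequence has a further subsequence on which either $|\zeta|\to\infty$ or $\zeta$ is bounded. It suffices to treat these two cases.

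*Case 1: $|\zeta|\to\infty$.* By (12), $\rho=(D+E)(-\Delta-\zeta)^{-1}F$. Also $|E|\le m+\epsilon|\zeta|^{1/2}$. So (2) and (11) give

$$
\|\rho\|_{-s}\le C\Big(\epsilon+\frac{m+|E|}{|\zeta|^{1/2}}\Big)\|F\|_s\le C\big(\epsilon+|\zeta|^{-1/2}\big)\to0 .
$$

*Case 2: $\zeta$ is bounded.* We have $z(E+\omega)=\zeta+1$ and $|z|\to\infty$, so $E\to-m$. In particular $\operatorname{Re}E\neq0$ eventually, and then $\zeta$ is nonreal. The lower component of the second equation in (12) reads

$$
(h-\zeta)a=G_0+\sum_{j=1}^n\partial_jG_j,
$$

where

$$
G_0=(E-m)(F_2+Wa)-(E+m)Wa,\qquad G_j=-i\epsilon\,\sigma_jF_1 .
$$

By (11) and $E\to-m$, all of $G_0,\dots,G_n$ tend to zero in $L^2_s$.

To apply (3), we first remove the derivatives from the right-hand side. The operators $(1-\Delta)^{-1}$ and $\partial_j(1-\Delta)^{-1}$ are convolutions with integrable kernels that decay exponentially, so they are bounded on $L^2_{\pm s}$. The operators $\partial_j\partial_k(1-\Delta)^{-1}$ are bounded on $L^2$. Hence

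$$
d=(1-\Delta)^{-1}\Big(G_0+\sum_j\partial_jG_j\Big)\qquad\text{satisfies}\qquad\|d\|_s+\|\nabla d\|\to0 .
$$

The function $b=1+\zeta+2mW$ is uniformly bounded, and $h-\zeta=1-\Delta-b$. The equation for $a$ therefore gives

$$
a-d=(1-\Delta)^{-1}(ba)\in H^2,\qquad(h-\zeta)(a-d)=bd. \tag{14}
$$

By (3), $\|P(a-d)\|_{-s}\le C\|d\|_s\to0$. By (13) and $\|d\|\to0$, also $\|(1-P)(a-d)\|\to0$. Thus $\|a\|_{-s}\to0$.

The first identity in (14) now gives $\|\nabla a\|_{-s}\to0$. Finally, the upper component of the first equation in (12) is

$$
(m-E)p=i\epsilon\,\sigma^*\!\cdot\nabla a+\epsilon^2F_1 .
$$

Since $m-E\to2m$, we get $\|p\|_{-s}\to0$.

In both cases $\|\rho\|_{-s}\to0$, which is the required contradiction. ∎

## 6. Proof of the theorem

Take $R$ from Proposition 3. By (A), $Q'(\omega)<0$ for $\omega$ close to $m$, so Proposition 2 applies with this $R$. For all small $\epsilon$, the operator $A$ therefore has no eigenvalue off the imaginary axis. By §3, it has no spectrum there. The linearization is $\epsilon^2A$ up to the change of variable $y=\epsilon x$, so the wave is spectrally stable. ∎

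**Remark.** The proof needs only $Q'(\omega)\le0$, and it uses no rate of convergence of the profiles and no asymptotics of $\partial_\omega\phi_\omega$. It also separates the two hypotheses: the sign of $Q'$ enters only in Proposition 2, and (G) enters only in Proposition 3.
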